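\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Id}{{\rm Id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{A short proof of long time stability under partially strong transparency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Zhang proved that WKB solutions of semilinear symmetric hyperbolic systems are stable over long times when the interaction coefficients are bounded by a fractional power of the interaction phases. We derive both parts of their theorem from one pointwise inequality and one integration by parts in time. No frequency cut-off or commutator estimate is needed, and there is no normal form to invert. A further estimate shows that the longer of their two time scales is reached without their assumption of a constant eigenvalue. We also recover their application to the non-relativistic limit of the Klein-Gordon equation.
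\end{abstract}

{\bf Keywords}: Geometric optics, WKB solution, transparency, long time stability.

\tableofcontents

\section{Introduction}

This paper is concerned with the life span and the stability, as $\e\to0$, of oscillating solutions to
\begin{equation}\label{sys}
\p_tU+\frac1\e A(\p_x)U+\frac1{\e^2}A_0U=B(U,U),\qquad U(0)\in H^s(\R^d).
\end{equation}
Here $U(t,x)\in\R^N$ and $A(\p_x)=\sum_{n=1}^dA_n\p_{x_n}$. The constant real matrices $A_1,\dots,A_d$ are symmetric and $A_0$ is skew-symmetric. The map $B:\R^N\times\R^N\to\R^N$ is bilinear and symmetric, and we extend it bilinearly to $\C^N$.

\subsection{Setting and background}

For data of size one in $H^s$, $s>d/2$, the standard theory solves \eqref{sys} over a time of order one. To follow a given approximate solution $U_a$ for a time $\e^{-\gamma}$, one has to show that the linearized source term, which is not small, has a small cumulative effect.

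Joly, M\'etivier and Rauch \cite{JMR} introduced for this purpose the strong transparency condition, under which that term can be removed by a normal form in the spirit of Shatah \cite{Sh}. When the condition fails, WKB solutions may be unstable, as Lu and Texier \cite{LT} showed in another scaling. Colin, Ebrard, Gallice and Texier \cite{CEGT} treated Klein-Gordon-wave systems under an intermediate condition, with exponent $1/2$. Lu and Zhang \cite{LZ} allowed general systems and any exponent $\alpha\in(0,1]$. They obtained stability up to times of order $\e^{-\alpha}$, and up to times of order $\e^{-\min\{2\alpha,1\}}$ under an additional assumption on the eigenvalues.

The proof in \cite{LZ} cuts the linear term into a piece near the resonances and a piece away from them. It removes the second piece by a normal form, estimates the resulting commutators, and optimizes the width of the cut-off. For the longer time scale the construction is carried out again, with the operators ordered differently from one interaction to another.

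We keep instead the exact phase $\Phi(\xi,\eta)$ of the interaction between an incoming frequency $\eta$ and an outgoing frequency $\xi$, and we divide by
\begin{equation}\label{divisor}
\jap{\xi-\eta}+i\Phi(\xi,\eta),\qquad \jap{\xi}:=(1+|\xi|^2)^{1/2}.
\end{equation}
This divisor never vanishes, and the quotient of the interaction coefficient by it is $O(\e^\gamma)$ at all frequencies, for either of the two exponents $\gamma$. The real part of \eqref{divisor} costs one derivative of the WKB amplitude, which is exactly what the hypotheses provide.

The tools are known. Passing to the profile and integrating by parts in time is the time resonance half of the method of Germain, Masmoudi and Shatah \cite{GMS3,GMS2}; see Lannes \cite{La} for its relation to transparency. Adding a positive real part to a small divisor is a classical device in averaging theory \cite{BM}, and it also occurs in \cite{GMS3}. The observation that a constant eigenvalue removes the worst error term is due to Lu and Zhang \cite[Section 6]{LZ}. Our contribution is the choice \eqref{divisor} and the two estimates that go with it, Lemma \ref{lem:key} and Proposition \ref{prop:general}. None of the results of the works just cited is used in the proofs.

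\subsection{Assumptions and main results}

\subsubsection{Spectral decomposition}

As usual, $\sigma\in S^n$ means that $|\p_\xi^\beta\sigma(\xi)|\le C_\beta\jap{\xi}^{n-|\beta|}$ for all $\beta$.

\begin{ass}\label{ass:spec}
The Hermitian matrix $H(\xi):=A(\xi)+A_0/i$ can be written as
$$
H(\xi)=\sum_{j=1}^J\lambda_j(\xi)\Pi_j(\xi),
$$
with real eigenvalues $\lambda_j\in S^1$ and mutually orthogonal eigenprojectors $\Pi_j\in S^0$ whose sum is the identity.
\end{ass}

In particular, $\lambda_j$ and $\Pi_j$ are globally Lipschitz.

\subsubsection{WKB solutions}

\begin{ass}\label{ass:wkb}
Let $s>d/2$. There are $\omega\in\R$, $e_1\in\C^N$ and a scalar function
$$
g_1\in C_b([0,\infty);H^{s+1})\cap C_b^1([0,\infty);H^s),
$$
all independent of $\e$, and there is a function $U_a\in C([0,\infty);H^s)$ of the form
$$
U_a=U_0+\e U_r,\qquad U_0=\sum_{p=\pm1}e^{-ip\omega t/\e^2}g_p\,e_p,\qquad g_{-1}:=\bar g_1,\quad e_{-1}:=\bar e_1,
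$$
such that
$$
\p_tU_a+\frac1\e A(\p_x)U_a+\frac1{\e^2}A_0U_a=B(U_a,U_a)-\e^2R^\e,\qquad U_a(0)=U(0)-\e\psi^\e .
$$
Uniformly for $0<\e<1$, the functions $U_r$ and $R^\e$ are bounded in $L^\infty(0,\infty;H^s)$, and $\psi^\e$ is bounded in $H^s$.
\end{ass}

\subsubsection{Partially strong transparency}

We write $B(e_p)$ for the matrix of the map $V\mapsto B(e_p,V)$.

\begin{ass}\label{ass:pst}
For all $1\le j,k\le J$ and $p=\pm1$, there is an exponent $a=\alpha_{jkp}\in(0,1]$ such that
\begin{equation}\label{pst}
|\Pi_j(\xi)B(e_p)\Pi_k(\xi)|\le C\,|\lambda_j(\xi)-\lambda_k(\xi)-p\omega|^{a}\qquad\text{for all }\xi\in\R^d.
\end{equation}
We set $\alpha:=\min_{j,k,p}\alpha_{jkp}$.
\end{ass}

\begin{ass}\label{ass:const}
For each $(j,k,p)$, either \eqref{pst} holds with $a=1$, or one of the functions $\lambda_j$, $\lambda_k$ is constant.
\end{ass}

These four assumptions follow from Assumptions 1.1, 1.2, 1.6 and 1.7 of \cite{LZ}, respectively. We have dropped the requirements made there on $\ker(-i\omega+A_0)$, on the form of $U_r$, on the compactness of the resonance sets and on the phases that have no zero.

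\subsubsection{Main results}

The first statement is the main theorem of \cite{LZ} (Theorem 1.8 there).

\begin{theo}[Lu--Zhang]\label{thm:LZ}
Let Assumptions \ref{ass:spec}, \ref{ass:wkb} and \ref{ass:pst} hold. Set $\gamma=\min\{2\alpha,1\}$ if Assumption \ref{ass:const} holds as well, and $\gamma=\alpha$ otherwise. There are $\e_0,T,C>0$ such that, for $0<\e<\e_0$, problem \eqref{sys} has a unique solution $U\in L^\infty(0,T\e^{-\gamma};H^s)$, and
$$
\|U-U_a\|_{L^\infty(0,T\e^{-\gamma};H^s)}\le C\e .
$$
\end{theo}

One more estimate gives the following improvement, which appears to be new.

\begin{theo}\label{thm:new}
The conclusion of Theorem \ref{thm:LZ} holds with $\gamma=\min\{2\alpha,1\}$ under Assumptions \ref{ass:spec}, \ref{ass:wkb} and \ref{ass:pst} alone.
\end{theo}

\subsection{Structure of the paper}

Section \ref{sec:bil} recalls the product estimate in $H^s$, and Section \ref{sec:pert} sets up the equation for the error. Section \ref{sec:I} completes the proof of Theorem \ref{thm:LZ}. The last two sections are complements: Section \ref{sec:II} proves Theorem \ref{thm:new}, and Section \ref{sec:KG} treats the Klein-Gordon equation.

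Throughout, $0<\e<1$, and constants $C$ do not depend on $\e$, on $t$ or on the frequencies. We put $D=\p_x/i$, normalize the Fourier transform so that $\widehat{fg}=\hat f*\hat g$, and write $\|f\|_s=\|\jap{\xi}^s\hat f\|_{L^2}$.

\section{Bilinear Fourier multipliers}\label{sec:bil}

Given a bounded measurable matrix valued function $m(\xi,\eta)$, a scalar function $f$ and a vector valued function $W$, define $T_m(f,W)$ by
$$
\widehat{T_m(f,W)}(\xi)=\int_{\R^d}m(\xi,\eta)\,\hat f(\xi-\eta)\,\hat W(\eta)\,d\eta .
$$
The usual proof that $H^s$ is an algebra, which is the case $m=\Id$, applies to $T_m$.

\begin{lem}\label{lem:bil}
If $s>d/2$, then $\|T_m(f,W)\|_s\le C\|m\|_{L^\infty}\|f\|_s\|W\|_s$.
\end{lem}

\begin{proof}
Since $\jap\xi\le\jap{\xi-\eta}+\jap\eta$, we have
\begin{equation}\label{weight}
\kappa(\xi,\eta):=\frac{\jap\xi^{2s}}{\jap{\xi-\eta}^{2s}\jap\eta^{2s}}\le 4^s\min\{\jap{\xi-\eta},\jap\eta\}^{-2s},
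\end{equation}
so that $\int\kappa(\xi,\eta)\,d\eta\le C$. The Cauchy-Schwarz inequality in $\eta$, followed by integration in $\xi$, gives
\begin{equation}\label{CS}
\|T_m(f,W)\|_s^2\le\Big(\sup_\xi\int_{\R^d}|m(\xi,\eta)|^2\kappa(\xi,\eta)\,d\eta\Big)\|f\|_s^2\,\|W\|_s^2 ,
\end{equation}
and the lemma follows.
\end{proof}

\section{The perturbed system}\label{sec:pert}

The free flow $S(t):=\exp(-it\e^{-2}H(\e D))$ is a unitary group on $H^s$. We look for the solution in the form
$$
U=U_a+\e S(t)W .
$$
By Duhamel's formula, a function $U$ that is bounded in $H^s$ solves \eqref{sys} if and only if $W$ solves the integral form of
\begin{equation}\label{ode}
\p_tW=L(t)W+\e F(t,W),\qquad W(0)=\psi^\e ,
\end{equation}
where
\begin{align*}
L(t)W&:=2S(-t)B\big(U_0,S(t)W\big),\\
F(t,W)&:=S(-t)\big[B\big(2U_r+S(t)W,S(t)W\big)+R^\e\big].
\end{align*}
Since $H^s$ is an algebra, $L$ and $F$ are Lipschitz in $W$ on bounded subsets of $H^s$, uniformly in $t$ and $\e$, and
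\begin{equation}\label{crude}
\|L(t)W\|_s+\|F(t,W)\|_s\le C(1+\|W\|_s)^2 .
\end{equation}
Thus \eqref{ode} is an ordinary differential equation in $H^s$. By Picard's theorem it has a unique maximal solution $W:[0,t^*)\to H^s$, which is locally Lipschitz in time and is unbounded if $t^*<\infty$. This settles uniqueness in both theorems. Since $\|U-U_a\|_s=\e\|W\|_s$, it remains to bound $W$.

The symbol of $S(t)$ is $\sum_je^{-it\lambda_j(\e\xi)/\e^2}\Pi_j(\e\xi)$. Therefore
\begin{equation}\label{L}
L(t)W=\sum_{j,k,p}T_{e^{it\Phi}b}\big(g_p(t),W\big),
\end{equation}
where the coefficient $b$ and the phase $\Phi$ attached to $(j,k,p)$ are
$$
b(\xi,\eta):=2\,\Pi_j(\e\xi)B(e_p)\Pi_k(\e\eta),\qquad
\Phi(\xi,\eta):=\frac{\lambda_j(\e\xi)-\lambda_k(\e\eta)-p\omega}{\e^2}.
$$
The sum is finite, and we treat its terms one at a time.

\section{Long time stability: proof of Theorem \ref{thm:LZ}}\label{sec:I}

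\subsection{A pointwise estimate}

Let $\rho:=|\jap{\xi-\eta}+i\Phi(\xi,\eta)|$. Note that $\rho$ dominates each of $1$, $|\xi-\eta|$ and $|\Phi(\xi,\eta)|$.

\begin{lem}\label{lem:key}
With $\gamma$ as in Theorem \ref{thm:LZ}, we have $|b(\xi,\eta)|\le C\e^\gamma\rho$ for all $\xi,\eta\in\R^d$.
\end{lem}

\begin{proof}
We compare $(\xi,\eta)$ with a diagonal point $(z,z)$, at which \eqref{pst} applies. Since the projectors and the eigenvalues are Lipschitz,
\begin{align}
|b(\xi,\eta)|&\le C|\e^2\Phi(z,z)|^a+C\e\big(|\xi-z|+|\eta-z|\big),\label{b-diag}\\
|\e^2\Phi(z,z)|&\le\e^2|\Phi(\xi,\eta)|+C\e\big(|\xi-z|+|\eta-z|\big).\label{Phi-diag}
\end{align}
For $z=\xi$ these give $|b(\xi,\eta)|\le C(\e\rho)^a+C\e\rho\le C\e^a\rho$. This proves the lemma when $\gamma=\alpha$, and also for every triple for which one can take $a=1$.

In the remaining case, Assumption \ref{ass:const} says that $\lambda_j$ or $\lambda_k$ is constant. Take $z=\eta$ if $\lambda_j$ is constant, and $z=\xi$ otherwise. Then $\Phi(z,z)=\Phi(\xi,\eta)$, and \eqref{b-diag} gives $|b(\xi,\eta)|\le C(\e^{2a}+\e)\rho\le C\e^\gamma\rho$.
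\end{proof}

\subsection{Integration by parts}

Define
$$
m(t,\xi,\eta):=\frac{e^{it\Phi(\xi,\eta)}\,b(\xi,\eta)}{\jap{\xi-\eta}+i\Phi(\xi,\eta)} .
$$
By Lemmas \ref{lem:bil} and \ref{lem:key},
\begin{equation}\label{small}
\|T_m(f,W)\|_s\le C\e^\gamma\|f\|_s\|W\|_s .
\end{equation}
Moreover $e^{it\Phi}b=\p_tm+\jap{\xi-\eta}\,m$, and $\xi-\eta$ is the frequency of the first argument of $T_m$. The product rule therefore gives, for almost every $t\in(0,t^*)$,
\begin{equation}\label{ibp}
T_{e^{it\Phi}b}(g_p,W)=\frac{d}{dt}T_m(g_p,W)+T_m\big(\jap Dg_p-\p_tg_p,W\big)-T_m(g_p,\p_tW).
\end{equation}
To justify this, note that $|\p_tm|\le|b|\le C$. By Lemma \ref{lem:bil}, the map $t\mapsto T_m(g_p,W)$ is locally Lipschitz with values in $H^s$, and the difference quotients of $m$ pass to the limit by dominated convergence.

\subsection{End of the proof}\label{sec:end}

Let $K:=1+\sup_\e\|\psi^\e\|_s$. Suppose that $t<t^*$ and that $\|W\|_s\le K$ on $[0,t]$. By \eqref{ode} and \eqref{crude}, $F$ and $\p_tW$ are bounded in $H^s$ on this interval, by a constant independent of $\e$ and $t$. By Assumption \ref{ass:wkb}, so are $g_p$ and $\jap Dg_p-\p_tg_p$.

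Insert \eqref{L} and \eqref{ibp} into \eqref{ode}, integrate over $[0,t]$, and apply \eqref{small}. The boundary terms are $O(\e^\gamma)$ and all other terms are $O(\e^\gamma t)$. Hence
\begin{equation}\label{final}
\|W(t)-\psi^\e\|_s\le C_*\,\e^\gamma(1+t),
\end{equation}
with $C_*$ independent of $\e$ and $t$.

Choose $T=1/(4C_*)$ and $\e_0=\min\{1,T^{1/\gamma}\}$. If $\e<\e_0$ and $t\le T\e^{-\gamma}$, then \eqref{final} gives $\|W(t)\|_s\le K-\frac12$. By continuity, $\|W\|_s$ never reaches the value $K$ on $[0,t^*)\cap[0,T\e^{-\gamma}]$. Thus $t^*>T\e^{-\gamma}$, and $\|U-U_a\|_s\le K\e$ on $[0,T\e^{-\gamma}]$. Theorem \ref{thm:LZ} is proved. \qed

\begin{rem}
The proof uses $U_a$ only for $t\le T\e^{-\gamma}$. It also identifies the leading part of the error as a free wave, since \eqref{final} reads
$$
\|U(t)-U_a(t)-\e S(t)\psi^\e\|_s\le C_*\,\e^{1+\gamma}(1+t).
$$
\end{rem}

\section{Long time stability: proof of Theorem \ref{thm:new}}\label{sec:II}

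Assumption \ref{ass:const} entered Section \ref{sec:I} only through \eqref{small}. In view of \eqref{CS}, Theorem \ref{thm:new} therefore follows from the next proposition, which replaces the pointwise bound on $|m|=|b|/\rho$ by a mean square bound. The reason for the gain is that a phase which starts large and passes through zero must do so quickly.

\begin{prop}\label{prop:general}
Let Assumptions \ref{ass:spec} and \ref{ass:pst} hold, and let $s>d/2$ and $\gamma=\min\{2\alpha,1\}$. Then
$$
\int_{\R^d}|m(t,\xi,\eta)|^2\kappa(\xi,\eta)\,d\eta\le C\e^{2\gamma}\qquad\text{for all }t\text{ and }\xi .
$$
\end{prop}

\begin{proof}
The left side of \eqref{pst} is bounded, so the exponent there may be lowered. We use \eqref{b-diag} with $a=\gamma/2\le\min\{\alpha,1/2\}$. Fix $\xi$ and split the integral into two regions.

\smallskip

{\it The region $|\eta|\le|\xi-\eta|$.} Here $|\xi|+|\eta|\le3\rho$. The number $\phi:=\e^2\Phi(0,0)$ does not depend on $\e$, so $|\phi|^a\le C|\phi|$, whether or not $\phi=0$. With $z=0$, inequalities \eqref{b-diag} and \eqref{Phi-diag} give $|b|\le C\e\rho$. This region thus contributes at most $C\e^2$.

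\smallskip

{\it The region $|\eta|>|\xi-\eta|$.} Write $\eta=\xi-r\theta$ with $r>0$ and $|\theta|=1$. By \eqref{weight}, $\kappa\le4^s\jap r^{-2s}$ in this region. For fixed $\theta$, put $h(r):=\Phi(\xi,\xi-r\theta)$, so that $\rho^2=1+r^2+h(r)^2$. With $z=\xi$, inequality \eqref{b-diag} gives
$$
|b|\le C\e^\gamma|h(0)|^a+C\e r\le C\e^\gamma\big(|h(0)|^{1/2}+\rho\big),
$$
and consequently
\begin{equation}\label{m-ray}
|m|^2\le C\e^{2\gamma}\Big(1+\frac{|h(0)|}{r^2+h(r)^2}\Big).
\end{equation}
The second derivatives of $\lambda_k$ are bounded, so $|h''|\le C$, uniformly in $\e$, $\xi$ and $\theta$. Taylor's formula at $r$ gives $h(0)=h(r)-rh'(r)+O(r^2)$, whence
$$
\frac{h(0)}{r^2+h(r)^2}=-\frac{d}{dr}\arctan\frac{h(r)}{r}+O(1)\qquad\text{for }r>0 .
$$
The left side does not change sign. It follows that
$$
\int_n^{n+1}\frac{|h(0)|}{r^2+h(r)^2}\,dr\le\pi+C\qquad\text{for }n=0,1,2,\dots
$$
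Integrating \eqref{m-ray} in polar coordinates, we find that this region contributes at most
$$
C\e^{2\gamma}\sum_{n\ge0}(1+n)^{d-1-2s}.
$$
The series converges because $s>d/2$.
\end{proof}

\section{Example and application}\label{sec:KG}

For completeness, we recover the application in \cite[Theorem 7.1]{LZ}. Let $\mu\in\R$, and consider the quadratic Klein-Gordon equation
\begin{equation}\label{KG}
\begin{gathered}
Pu:=\e^2\p_t^2u-\Delta u+\e^{-2}u=\mu u^2,\\
u(0)=\varphi_0+\e\varphi_0^\e,\qquad \e^2\p_tu(0)=\varphi_1+\e\varphi_1^\e ,
\end{gathered}
\end{equation}
with real data.

\begin{theo}[Lu--Zhang]
Let $s>d/2$ and $\varphi_0,\varphi_1\in H^{s+4}$, and let $\varphi_0^\e$, $\varphi_1^\e$, $\e\nabla\varphi_0^\e$ be bounded in $H^s$. Let $v$ solve $2i\p_tv+\Delta v=0$ with $v(0)=(\varphi_0+i\varphi_1)/2$. There are $T,C>0$ such that, for small $\e$, problem \eqref{KG} has a unique solution $u\in L^\infty(0,T/\e;H^s)$, and
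$$
\big\|u-2\,{\rm Re}\,(e^{-it/\e^2}v)\big\|_{L^\infty(0,T/\e;H^s)}\le C\e .
$$
\end{theo}

\begin{proof}
Uniqueness follows from Duhamel's formula and Gronwall's lemma. For the rest we apply Theorem \ref{thm:LZ} to $U=(w,y,u):=(\e\nabla u,\e^2\p_tu,u)$. This vector solves \eqref{sys} with
$$
H(\xi)(w,y,u)=(-y\xi,\,-\xi\cdot w-iu,\,iy),\qquad B(U,U')=(0,\mu uu',0).
$$
Conversely, this system preserves $w-\e\nabla u$, so it gives back \eqref{KG}.

\smallskip

{\it Spectral decomposition.} One has $H^3=\jap\xi^2H$. Assumption \ref{ass:spec} therefore holds with $\lambda_0=0$, $\lambda_\pm=\pm\jap\xi$ and
$$
\Pi_0=\Id-\jap\xi^{-2}H^2,\qquad \Pi_\pm=\tfrac12\big(\jap\xi^{-2}H^2\pm\jap\xi^{-1}H\big).
$$

{\it WKB solution.} Set
$$
u_a:=2\,{\rm Re}\,(e^{-it/\e^2}v)+\e^2\mu\Big(2|v|^2-\tfrac23\,{\rm Re}\,(e^{-2it/\e^2}v^2)\Big).
$$
For $n=0,1,2$, the function $\p_t^nv$ is bounded in $H^{s+4-2n}$ for all times. The identity
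$$
P(e^{-int/\e^2}f)=e^{-int/\e^2}\big(\e^{-2}(1-n^2)f-2in\,\p_tf-\Delta f+\e^2\p_t^2f\big)
$$
then shows that $Pu_a-\mu u_a^2=O(\e^2)$ in $L^\infty(0,\infty;H^s)$. Hence $U_a:=(\e\nabla u_a,\e^2\p_tu_a,u_a)$ satisfies Assumption \ref{ass:wkb} with $\omega=1$, $e_1=(0,-i,1)$ and $g_1=v$.

\smallskip

{\it Transparency.} If $j,k\in\{+,-\}$, then $|\lambda_j-\lambda_k-p|\ge1$, so \eqref{pst} holds with $a=1$. The same is true if $j=0$, because $\Pi_0B=0$. Finally, let $j=\pm$ and $k=0$. The last component of $\Pi_0(\xi)U$ is $\jap\xi^{-2}(|\xi|^2u+i\xi\cdot w)$, so
$$
|B(e_p)\Pi_0(\xi)|^2\le C\frac{|\xi|^2}{\jap\xi^2}\le 2C(\jap\xi-1)\le 2C\,|\lambda_\pm(\xi)-p| .
$$
Thus Assumptions \ref{ass:pst} and \ref{ass:const} hold with $\alpha=1/2$. Theorem \ref{thm:LZ} applies with $\gamma=1$, and the last component of its estimate gives the result.
\end{proof}

\end{document}
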